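\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\Is}{\mathrm{Ising}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\ERGM}{\mathrm{ERGM}}
\newcommand{\bmax}{\beta_{\mathsf{max}}}
\newcommand{\hmax}{h_{\mathsf{max}}}

\title{An Elementary Proof of the Single Sample Thresholds\\ for Structured versus Unstructured Network Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler and Nagaraj determined when one sample suffices to tell an Ising model on a known $d$-regular graph from a Curie--Weiss model, with the parameters of both unknown. The threshold for the inverse temperature is of order $(nd)^{-1/2}$. They also found the threshold $n^{-1/2}$ for telling the two-star exponential random graph from an Erd\H{o}s--R\'enyi graph. Their proof develops a central limit theorem and a concentration inequality for quadratic forms on Hamming spheres.

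We give a short proof of both thresholds, for the same test and the same parameter ranges, that needs neither tool. Above the threshold we use a lower bound on an exponential moment, obtained by pairing vertices at random and applying Jensen's inequality. Below the threshold we use the conditional mean of a single spin to show that the structured model is close to a product measure. We also give a brief proof of their abstract testing theorem.
\end{abstract}

\section{Introduction}

A network is usually observed only once, so a test of its structure must often work from one sample. When the observation is the graph itself, \citet{BDER} use triangle counts to detect latent geometry. When the observation is a spin at each vertex, \citet{DDK} test Ising models from many samples, while \citet{Cha} and \citet{BM} estimate the inverse temperature from one. More recently, \citet{MBCB} found minimax detection rates for Ising models without external field on inhomogeneous random graphs, by means of limit theorems for the Hamiltonian.

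Our subject is the work of \citet{BN}, in which the null hypothesis is a whole family of mean field models. Their test conditions on the magnetization, which removes the unknown null parameters, and then asks whether the energy is unusually large. They prove an abstract theorem about such tests (Theorem~\ref{thm:abstract} below) and derive two thresholds from it.

\begin{theorem}[Informal version of Theorem~\ref{thm:ising}]
Let $d=o(n)$. One sample separates the Ising model at inverse temperature $\beta$ on a $d$-regular graph from all Curie--Weiss models with bounded parameters when $\beta\sqrt{nd}\to\infty$. No bounded number of samples does so when $\beta\sqrt{nd}\to0$.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:ergm}]
One sample separates the two-star model $\ERGM(\beta_1,\beta_2)$ from all $G(n,p)$ with $p$ bounded away from $0$ and $1$ when $\beta_2\sqrt n\to\infty$. No bounded number of samples does so when $\beta_2\sqrt n\to0$.
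\end{theorem}

Almost all of the original proof goes into checking the hypotheses of the abstract theorem. Detection uses a quantitative central limit theorem on Hamming spheres. This is proved by Stein's method, together with an Efron--Stein estimate and a comparison of moments with the independent case. Impossibility uses a sub-exponential inequality on Hamming spheres, proved through Dobrushin-type concentration and Burkholder--Davis--Gundy-type moment bounds. The random graph model then needs one more concentration argument. General tools of both kinds have since been developed for permutation statistics \citep{LSX,ZXDH}, but we know of no other proof of the two thresholds.

We replace all of these steps by Lemmas~\ref{lem:sphere} and~\ref{lem:product}. Each is proved from scratch in about a page or less. The paper uses no outside results beyond the inequalities of Jensen, Cauchy--Schwarz, Chebyshev, Hoeffding and Pinsker.

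\begin{remark}
We prove the three testing theorems of \citet{BN} in full, with explicit error bounds in the two applications. Impossibility is obtained for up to $o(1/(\beta^2nd))$ samples. We do not reprove their central limit theorem or their concentration inequality, since the argument no longer passes through them.
\end{remark}

Several ingredients come from earlier work. The test, the change of measure within a sphere, and the passage to the line graph are those of \citet{BN}. We take the representation of a sphere by random pairs and independent signs from \citet{KST}, who use it for anticoncentration and trace it to \citet{LLTTY}. The inequality we apply to those signs is the classical mean field lower bound; see \citet{JKM}. \citet{BM} relate testability to the size of the log-partition function, and determine its order at high temperature for nonnegative interactions on the whole cube. Lemma~\ref{lem:sphere} gives a lower bound of that order on a single sphere, where the centered interaction has both signs.

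Replacing a spin by its conditional mean is the method of \citet{Cha}. Bounds on relative entropy at high temperature, akin to Lemma~\ref{lem:product}, are known: \citet{DDDGK} derive one from a variance inequality for quadratic polynomials, and \citet{LDM} study mean field approximation with general external fields. We include a direct proof of the case we need. Our contribution is the reduction of the thresholds to these two estimates, together with their short proofs.

\paragraph{Outline.} Section~\ref{sec:notation} sets up the models and explains the argument. Section~\ref{sec:abstract} treats the abstract theorem, and Section~\ref{sec:ising} states the Ising threshold. Sections~\ref{sec:sphere} and~\ref{sec:product} present the two lemmas, and Section~\ref{sec:ergm} turns to random graphs. Complete proofs are in Appendices~\ref{app:abstract}--\ref{app:ergm}.

\section{Notation and Definitions}\label{sec:notation}

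We write $\TV$ for total variation distance, $\KL$ for relative entropy, and $\Phi$ for the standard normal distribution function. For $x\in\{-1,1\}^n$, let $\ell(x)$ be the number of coordinates equal to $1$. The level sets of $\ell$ are the \emph{Hamming spheres}. For $u\in(-1,1)$, let $\pi_u$ be the law of independent spins with mean $u$.

\subsection{Ising Model}

Let $G$ be a simple $d$-regular graph on $n$ vertices, with $d\ge1$ and adjacency matrix $A$. Put $\kappa(x)=\frac12x^{\intercal}Ax$. For $\beta\ge0$ and $h\in\mathbb R$, define
\[
\Is_G(\beta,h)(x)\propto\exp\Big(\beta\kappa(x)+h\sum_ix_i\Big).
\]
Given the other spins, $x_i$ has mean $\tanh(h+\beta(Ax)_i)$. The Curie--Weiss model is $\CW(b,h)=\Is_{K_n}(b/n,h)$.

We call a law on $\{-1,1\}^n$ \emph{$\eta$-balanced} if it is invariant under permutations of the coordinates and each spin, given the others, takes each sign with probability at least $\eta>0$. Such a law has full support and is uniform on each sphere.

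\subsection{Exponential Random Graph Model}

For a graph on $n$ labeled vertices, let $E$ count its edges and let $V$ count its unordered pairs of edges that share a vertex. In the normalization of \citet{BN}, the model $\ERGM(\beta_1,\beta_2)$ gives the graph probability proportional to
\[
\exp\big(2\beta_1E+2\beta_2V/n\big).
\]

\subsection{Problem Formulation}

The hypotheses $H_0$ and $H_1$ are families of laws. The \emph{risk} of a test is the supremum of its error probability over all laws in the two families. For any $P\in H_0$ and $Q\in H_1$, a test that uses $k$ independent samples has risk at least
\begin{equation}\label{eq:risk}
\tfrac12\big(1-\TV(P^{\otimes k},Q^{\otimes k})\big).
\end{equation}

\subsection{Intuition behind the Proof}

On one sphere, the null is uniform and the alternative has density $e^{\beta W}/\E e^{\beta W}$ with respect to it, where $W=\kappa-\E\kappa$. The alternative therefore avoids small values of $W$ as soon as $\E e^{\beta W}$ is large. A central limit theorem is one way to bound this expectation from below, but Jensen's inequality is enough. We will show that $\log\E e^{tW}\gtrsim t^2nd$ for $t\lesssim1/d$. When $d=o(n)$, this range extends far beyond the critical scale $(nd)^{-1/2}$. Convexity then covers all larger $\beta$.

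For impossibility there is no need to condition on a sphere. We compare each model with independent spins at its mean field magnetization.

\section{Abstract Result}\label{sec:abstract}

Let $P_n$ be a probability measure, and let $g_n$ be a real random variable whose exponential moments are all finite. For $\beta_n>0$, define $Q_n$ by
\[
\frac{dQ_n}{dP_n}=\frac{e^{\beta_ng_n}}{\E_{P_n}e^{\beta_ng_n}}.
\]
We drop the subscript $n$ where convenient. Here are the conditions of \citet{BN}, with positive constants $c,C,D$ and a scale $\sigma_n>0$.

\begin{enumerate}
\item[\textbf{C1}] The sample space is split into finitely many cells of positive $P$-measure. The point $x$ lies in the cell with index $m(x)$. Under $P$ conditioned on cell $m$, the variable $g$ has mean $e_m$ and variance $\sigma_m^2$.
\item[\textbf{C2}] A set $S$ of indices satisfies $P(m(X)\notin S)\le\alpha_n$, where $\alpha_n\to0$.
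\item[\textbf{C3}] For $m\in S$ we have $c\sigma_n\le\sigma_m\le C\sigma_n$. On cell $m$, the function $g-e_m$ is free of $\beta_n$.
\item[\textbf{C4}] For $m\in S$, under $P$ conditioned on cell $m$, the distribution function of $(g-e_m)/\sigma_m$ is uniformly within $\tau_n$ of $\Phi$, where $\tau_n\to0$.
\item[\textbf{C5}] For $|t|<1/(D\sigma_n)$, we have $\log\E_Pe^{t(g-\E_Pg)}\le Ct^2\sigma_n^2/(1-D|t|\sigma_n)$.
\end{enumerate}
The original \textbf{C5} also includes \textbf{C3} and a variance bound, which we will not need.

\begin{definition}[Canonical Test]
The test $\mathcal T(T,g)$ accepts $H_0$ exactly when $m=m(X)$ lies in $S$ and $g(X)-e_m<T\sigma_m$.
\end{definition}

The test is unchanged if $g$ is multiplied by a positive constant or shifted by a function of $m$. Its errors are controlled by the functions
\[
\psi_m(t)=\log\E_P\big[e^{t(g-e_m)}\,\big|\,m(X)=m\big].
\]

\begin{lemma}\label{lem:errors}
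Assume \textbf{C1}, and suppose that $\sigma_m>0$ for $m\in S$. For $T>0$, the test $\mathcal T(T,g)$ satisfies
\[
P(\text{reject})\le P(m(X)\notin S)+T^{-2},\qquad
Q(\text{accept})\le\max_{m\in S}e^{\beta T\sigma_m-\psi_m(\beta)}.
\]
\end{lemma}

\begin{theorem}[{\citealp[Theorem 3.4]{BN}}]\label{thm:abstract}
\leavevmode
\begin{enumerate}
\item Under \textbf{C1}--\textbf{C4}, if $\beta_n\sigma_n\to\infty$ then $\TV(P_n,Q_n)\to1$. If $\beta_n\sigma_n\ge L_n\to\infty$, there is a sequence $T_n\to\infty$, determined by $L_n$ and $\tau_n$, such that for large $n$ the two error probabilities of $\mathcal T(T_n,g_n)$ are at most $\alpha_n+T_n^{-2}$ and $L_ne^{-cL_n}$.
\item Under \textbf{C5}, if $\beta_n\sigma_n\to0$ then $\TV(P_n,Q_n)\to0$.
\end{enumerate}
\end{theorem}

Both statements are proved in Appendix~\ref{app:abstract}. Condition \textbf{C4} serves only to bound $\psi_m$ from below. In the applications we bound $\psi_m$ directly and use Lemma~\ref{lem:errors}, so neither \textbf{C4} nor \textbf{C5} has to be checked.

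\section{The Threshold for Ising Models}\label{sec:ising}

Fix $\bmax>0$ and $\hmax\ge0$. The null hypothesis is
\[
H_0=\{\CW(b,h):0\le b\le\bmax,\ |h|\le\hmax\}.
\]
The cells are the Hamming spheres. Given $\eta\in(0,\frac12]$, we take
\begin{equation}\label{eq:window}
S=\{\ell:\ \eta n/2\le\ell\le n-\eta n/2\}.
\end{equation}
Since $e_\ell$ and $\sigma_\ell$ are computed under the uniform law on a sphere, $\mathcal T(T,\kappa)$ involves no unknown parameter. For the null above we set $\eta=1/(1+e^{2(\bmax+\hmax)})$.

\begin{theorem}[{\citealp[Theorem 4.2]{BN}}]\label{thm:ising}
Let $G$ be a known $d$-regular graph with $d=o(n)$, and let $L_n\to\infty$.
\begin{enumerate}
\item Let $H_1=\{\Is_G(\beta,h):\beta\ge L_n/\sqrt{nd},\ h\in\mathbb R\}$. There is a sequence $T_n\to\infty$, determined by $\bmax$, $\hmax$, $L_n$ and $n/d$, for which the risk of $\mathcal T(T_n,\kappa)$ tends to $0$.
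\item For large $n$, every $Q=\Is_G(\beta,h)$ with $0\le\beta\le1/(L_n\sqrt{nd})$ and $|h|\le\hmax$ admits $P\in H_0$ with
\[
\TV(P^{\otimes k},Q^{\otimes k})\le2\sqrt k/L_n\qquad\text{for all }k\ge1.
\]
So if $H_1$ contains such a law, every test on $o(L_n^2)$ samples has risk at least $\frac12-o(1)$.
\end{enumerate}
\end{theorem}

The original choice of $T_n$ also involves $n/d$, through $\tau_n$. Part 1 is a case of the following bound, which we will reuse for random graphs.

\begin{proposition}\label{prop:detect}
Suppose $d\le(n-1)/2$, $\eta n\ge4$ and $L>0$. Take $S$ as in \eqref{eq:window} and
\[
T=\frac{\eta^2}{360}\min\Big\{L,\ \frac14\sqrt{\frac nd}\Big\}.
\]
Under any $\eta$-balanced law, $\mathcal T(T,\kappa)$ rejects with probability at most $2e^{-\eta^2n/2}+T^{-2}$. Under $\Is_G(\beta,h)$ with $\beta\ge L/\sqrt{nd}$ and $h\in\mathbb R$, it accepts with probability at most $e^{-TL}$.
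\end{proposition}

Appendix~\ref{app:ising} deduces both results from the lemmas of the next two sections.

\section{Exponential Moments over the Hamming Sphere}\label{sec:sphere}

\begin{lemma}\label{lem:sphere}
Let $G$ be $d$-regular with $1\le d\le(n-1)/2$. Let $\epsilon>0$ and $\min\{\ell,n-\ell\}\ge\max\{\epsilon n,2\}$. Draw $X$ uniformly from the sphere $\{x:\ell(x)=\ell\}$, and put $W=\kappa(X)-\E\kappa(X)$. Then
\begin{enumerate}
\item $\E W^2\le2nd$;
\item $\log\E e^{tW}\ge\epsilon^2t^2nd/30$ for $0\le t\le1/(4d)$.
\end{enumerate}
\end{lemma}

Part 1 is a direct computation. For part 2, we reveal most of $X$ but leave a linear number of pairs of opposite spins, whose orientations are independent signs. The revealed spins exert a field of typical size $\sqrt d$ on each pair. Leaning each pair toward its field gains order $t^2d$ per pair in the exponent. The interactions between pairs can remove only a fraction $O(td)$ of this gain. The proof is in Appendix~\ref{app:sphere}.

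\section{Comparison with Independent Spins}\label{sec:product}

The mean field equation
\begin{equation}\label{eq:mf}
u=\tanh(h+\beta du)
\end{equation}
has a solution in $(-1,1)$, by the intermediate value theorem.

\begin{lemma}\label{lem:product}
Let $G$ be $d$-regular, let $0\le\beta d<1$, and let $u$ solve \eqref{eq:mf}. Then $Q=\Is_G(\beta,h)$ satisfies
\[
\KL(Q\,\|\,\pi_u)\le\frac{\beta^2nd}{2(1-\beta d)}.
\]
In particular, if $\beta\sqrt{nd}\le\frac12$ then $\TV(Q^{\otimes k},\pi_u^{\otimes k})\le\beta\sqrt{knd}$ for all $k\ge1$.
\end{lemma}

After the spins are centered at $u$, the conditional mean of a spin is at most $\beta$ times its local field in absolute value. This makes the second moment of the local field bound itself. The proof is in Appendix~\ref{app:product}. The lemma allows $G=K_n$, so it applies to the Curie--Weiss model as well.

\section{The Threshold for Exponential Random Graphs}\label{sec:ergm}

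Fix $\delta\in(0,\frac12)$, and let $H_0=\{G(n,p):\delta<p<1-\delta\}$. The cells are the level sets of $E$. With $N=\binom n2$, the set $S$ consists of the edge counts in $[\delta N/2,\,N-\delta N/2]$.

\begin{theorem}[{\citealp[Theorem 7.1]{BN}}]\label{thm:ergm}
Let $L_n\to\infty$.
\begin{enumerate}
\item Let $H_1=\{\ERGM(\beta_1,\beta_2):\beta_2\ge L_n/\sqrt n,\ \beta_1\in\mathbb R\}$. There is a sequence $T_n\to\infty$, determined by $\delta$, $L_n$ and $n$, for which the risk of $\mathcal T(T_n,V)$ tends to $0$.
\item Let $0\le\beta_2\le1/(L_n\sqrt n)$ and $p\in(0,1)$, and set
\[
\beta_1=\frac12\log\frac p{1-p}-2p\beta_2\,\frac{n-2}n.
\]
For large $n$ and all $k\ge1$,
\[
\TV\big(\ERGM(\beta_1,\beta_2)^{\otimes k},\,G(n,p)^{\otimes k}\big)\le\sqrt k/L_n.
\]
So against the family with this $\beta_2$ and arbitrary $\beta_1$, every test on $o(L_n^2)$ samples has risk at least $\frac12-o(1)$.
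\end{enumerate}
\end{theorem}

The two-star model is an Ising model on the line graph of $K_n$, and $G(n,p)$ is a product measure. The theorem is therefore a substitution into Proposition~\ref{prop:detect} and Lemma~\ref{lem:product}, carried out in Appendix~\ref{app:ergm}.

\begin{thebibliography}{99}

\bibitem[Bhattacharya and Mukherjee(2018)]{BM}
B.~B. Bhattacharya and S.~Mukherjee. Inference in Ising models. \emph{Bernoulli}, 24(1), 2018. arXiv:1507.07055.

\bibitem[Bresler and Nagaraj(2018)]{BN}
G.~Bresler and D.~Nagaraj. Optimal single sample tests for structured versus unstructured network data. In \emph{Conference on Learning Theory}, PMLR 75:1657--1690, 2018. Theorem numbers refer to arXiv:1802.06186.

\bibitem[Bubeck et~al.(2016)]{BDER}
S.~Bubeck, J.~Ding, R.~Eldan and M.~Z. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures \& Algorithms}, 49(3), 2016.

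\bibitem[Chatterjee(2007)]{Cha}
S.~Chatterjee. Estimation in spin glasses: a first step. \emph{Annals of Statistics}, 35:1931--1946, 2007.

\bibitem[Dagan et~al.(2021)]{DDDGK}
Y.~Dagan, C.~Daskalakis, N.~Dikkala, S.~Goel and A.~V. Kandiros. Statistical estimation from dependent data. arXiv:2107.09773, 2021.

\bibitem[Daskalakis et~al.(2019)]{DDK}
C.~Daskalakis, N.~Dikkala and G.~Kamath. Testing Ising models. \emph{IEEE Transactions on Information Theory}, 65(11), 2019.

\bibitem[Jain et~al.(2018)]{JKM}
V.~Jain, F.~Koehler and E.~Mossel. The mean-field approximation: information inequalities, algorithms, and complexity. arXiv:1802.06126, 2018.

\bibitem[Kwan et~al.(2019)]{KST}
M.~Kwan, B.~Sudakov and T.~Tran. Anticoncentration for subgraph statistics. \emph{Journal of the London Mathematical Society}, 99(3), 2019. arXiv:1807.05202.

\bibitem[Lee et~al.(2025)]{LDM}
S.~Lee, N.~Deb and S.~Mukherjee. Fluctuations in random field Ising models. arXiv:2503.21152, 2025.

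\bibitem[Litvak et~al.(2017)]{LLTTY}
A.~E. Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef. Adjacency matrices of random digraphs: singularity and anti-concentration. \emph{Journal of Mathematical Analysis and Applications}, 445(2), 2017.

\bibitem[Liu et~al.(2026)]{LSX}
S.~Liu, Q.~Shao and J.~Xu. Cram\'er-type moderate deviation for double index permutation statistics. arXiv:2603.25459, 2026.

\bibitem[Mukherjee et~al.(2026)]{MBCB}
S.~Mukherjee, S.~Bhowal, A.~Chatterjee and B.~B. Bhattacharya. Ising models on inhomogeneous random graphs: inference, local asymptotic minimaxity, and limit of experiments. arXiv:2606.07065, 2026.

\bibitem[Zou et~al.(2026)]{ZXDH}
M.~Zou, J.~Xu, P.~Ding and F.~Han. Decoupling and randomization for double-indexed permutation statistics. arXiv:2601.20018, 2026.

\end{thebibliography}

\appendix

\section{Proof of the Abstract Theorem}\label{app:abstract}

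\begin{proof}[Proof of Lemma~\ref{lem:errors}]
The first bound is Chebyshev's inequality in each cell. For the second, condition both measures on a cell $m\in S$. The density of $Q$ with respect to $P$ becomes $e^{\beta(g-e_m)-\psi_m(\beta)}$. This is at most $e^{\beta T\sigma_m-\psi_m(\beta)}$ wherever the test accepts. Now average over the cells under $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
For part 1 and large $n$, define $T_n$ by $1-\Phi(T_n+1)=\tau_n+1/L_n$. Then $T_n\to\infty$. By \textbf{C4}, in each cell $m\in S$ the event $g-e_m>(T_n+1)\sigma_m$ has conditional probability at least $1/L_n$. Hence
\[
\psi_m(\beta)\ge\beta(T_n+1)\sigma_m-\log L_n.
\]
Since $\beta\sigma_m\ge cL_n$, Lemma~\ref{lem:errors} gives the stated error bounds. The two errors of any test sum to at least $1-\TV(P,Q)$, so the choice $L_n=\beta_n\sigma_n$ shows that $\TV(P,Q)\to1$.

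For part 2, put $Y=\beta(g-\E_Pg)$. Jensen's inequality gives $\E_Pe^Y\ge1$, so $dQ/dP\le e^Y$. By Cauchy--Schwarz, and then \textbf{C5} with $t=2\beta$,
\[
4\TV(P,Q)^2\le\E_P\big[(dQ/dP)^2\big]-1\le\E_Pe^{2Y}-1\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of the Exponential Moment Bound}\label{app:sphere}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}, part 1]
Put $B_{ij}=A_{ij}-d/(n-1)$ for $i\ne j$, and $B_{ii}=0$. Every row of $B$ sums to zero, and
\[
\rho:=\sum_{i<j}B_{ij}^2=\frac{nd}2\Big(1-\frac d{n-1}\Big).
\]
The sum $\sum_{i<j}X_iX_j$ is constant on the sphere, and $\E X_iX_j$ is the same for all $i\neq j$. Therefore $W=\sum_{i<j}B_{ij}X_iX_j$.

Expand $W^2$ as a sum over ordered pairs $(e,f)$ of two-element sets. The products $B_eB_f$ with $e=f$ sum to $\rho$. Those with $|e\cap f|=1$ sum to $\sum_i[(\sum_jB_{ij})^2-\sum_jB_{ij}^2]=-2\rho$. The total is $(\sum_eB_e)^2=0$, so those with $e\cap f=\emptyset$ sum to $\rho$. By exchangeability,
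\[
\E W^2=\rho\,(1-2\E X_1X_2+\E X_1X_2X_3X_4)\le4\rho\le2nd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}, part 2]
\emph{Pairing.} Let $r=\lfloor\min\{\ell,n-\ell\}/2\rfloor$, so that $r\ge\epsilon n/3$. Choose distinct vertices $a_1,b_1,\dots,a_r,b_r$ uniformly at random. Let $Z\in\{-1,0,1\}^n$ vanish on these vertices. On the others, let it be a uniform arrangement of $\ell-r$ plus signs and $n-\ell-r$ minus signs. Put $v_j=\mathbf 1_{a_j}-\mathbf 1_{b_j}$, and take independent uniform signs $\xi_1,\dots,\xi_r$. The vector $Z+\sum_j\xi_jv_j$ lies on the sphere and has a permutation invariant law, so we may take it to be $X$.

Write $\E_\xi$ for the expectation over the signs alone. Expanding $\kappa$ gives
\[
W=\E_\xi W+\sum_jf_j\xi_j+\Gamma(\xi),\qquad f_j=v_j^{\intercal}AZ,\qquad\Gamma(\xi)=\sum_{i<j}(v_i^{\intercal}Av_j)\,\xi_i\xi_j.
\]
Each pair has at most $2d$ incident edges, and the pairs are disjoint. So $|f_j|\le2d$ and $\sum_{i\ne j}|v_i^{\intercal}Av_j|\le2d$. Using $|\mu_i\mu_j|\le(\mu_i^2+\mu_j^2)/2$, we get $|\Gamma(\mu)|\le d\sum_j\mu_j^2$ for every $\mu\in\mathbb R^r$.

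\medskip\noindent\emph{Tilting.} Reweight the signs by $\exp(t\sum_jf_j\xi_j)$. They remain independent and have means $\mu_j=\tanh(tf_j)$, so $\Gamma(\xi)$ has mean $\Gamma(\mu)$. Jensen's inequality under the reweighted law gives
\[
\log\E_\xi e^{tW}\ge t\,\E_\xi W+\sum_j\log\cosh(tf_j)+t\,\Gamma(\mu).
\]
We have $|tf_j|\le\frac12$, and $\log\cosh y\ge\frac{y^2}2-\frac{y^4}{12}\ge\frac{23}{48}y^2$ for $|y|\le\frac12$. Also $td\le\frac14$ and $|\mu_j|\le t|f_j|$, so $t\,\Gamma(\mu)\ge-\frac14t^2\sum_jf_j^2$. Since $\frac{23}{48}-\frac14\ge\frac15$,
\[
\log\E_\xi e^{tW}\ge t\,\E_\xi W+\frac{t^2}5\sum_jf_j^2.
\]
Average over the pairs and $Z$. By Jensen's inequality again, and because $\E W=0$,
\begin{equation}\label{eq:tilt}
\log\E e^{tW}\ge\frac{t^2r}5\,\E f_1^2.
\end{equation}

\medskip\noindent\emph{The field on one pair.} Condition on $(a_1,b_1)=(a,b)$. Then $f_1=\sum_ic_iZ_i$, where $c_i=A_{ai}-A_{bi}$ and $i$ ranges over the other $n-2$ vertices. Regularity gives $\sum_ic_i=0$, and these $Z_i$ are exchangeable. Hence, for any two such vertices $j\ne j'$,
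\[
\E[f_1^2\mid a,b]=\tfrac12\,\E[(Z_j-Z_{j'})^2\mid a,b]\,\sum_ic_i^2.
\]
Keeping only the event that $Z_j$ and $Z_{j'}$ are opposite signs, we find
\[
\tfrac12\,\E[(Z_j-Z_{j'})^2\mid a,b]\ge\frac{4(\ell-r)(n-\ell-r)}{(n-2)(n-3)}\ge\frac{\ell(n-\ell)}{n^2}\ge\frac\epsilon2.
\]
The sum $\sum_ic_i^2$ counts the vertices outside $\{a,b\}$ that are adjacent to exactly one of $a$ and $b$. Each vertex is counted for $2d(n-1-d)$ of the $n(n-1)$ ordered pairs $(a,b)$. So the sum has mean $2d(n-1-d)/(n-1)\ge d$, and $\E f_1^2\ge\epsilon d/2$. Substituting this and $r\ge\epsilon n/3$ into \eqref{eq:tilt} completes the proof.
\end{proof}

\section{Proof of the Comparison with Independent Spins}\label{app:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Put $y_i=x_i-u$ and $F=Ay$. Expectations are under $Q$ unless marked otherwise. By \eqref{eq:mf}, the conditional mean of $y_j$ given the other spins is
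\[
\bar y_j=\tanh(h+\beta du+\beta F_j)-\tanh(h+\beta du),\qquad\text{so}\qquad|\bar y_j|\le\beta|F_j|.
\]
Let $K=\max_i\E F_i^2$. If $j$ is a neighbor of $i$, then $F_i-y_j$ does not involve $x_j$. Therefore
\[
\E[y_jF_i]=\E[(y_j-\bar y_j)y_j]+\E[\bar y_jF_i]\le1+\beta K.
\]
Here the first term is the expected conditional variance of a $\pm1$ variable, and the second is bounded by Cauchy--Schwarz. Summing over the $d$ neighbors of $i$ gives $\E F_i^2\le d(1+\beta K)$. Maximizing over $i$, we obtain $K\le d/(1-\beta d)$.

By regularity, $\kappa(y)=\kappa(x)-du\sum_ix_i+\text{const}$. By \eqref{eq:mf}, $\pi_u(x)\propto\exp((h+\beta du)\sum_ix_i)$. It follows that
\[
\frac{dQ}{d\pi_u}=\frac{e^{\beta\kappa(y)}}{\E_{\pi_u}e^{\beta\kappa(y)}}.
\]
Since $\E_{\pi_u}\kappa(y)=0$, the denominator is at least $1$. As $F_i$ does not involve $x_i$,
\[
\KL(Q\,\|\,\pi_u)\le\beta\,\E\kappa(y)=\frac\beta2\sum_i\E[y_iF_i]=\frac\beta2\sum_i\E[\bar y_iF_i]\le\frac{\beta^2nK}2\le\frac{\beta^2nd}{2(1-\beta d)}.
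\]
If $\beta\sqrt{nd}\le\frac12$, then $\beta d\le\frac12$ and this is at most $\beta^2nd$. Relative entropy adds over independent samples, so Pinsker's inequality $2\TV^2\le\KL$ gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:ising}}\label{app:ising}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
Let $P$ be $\eta$-balanced, and reveal its spins one at a time. Each takes each sign with conditional probability at least $\eta$. So both $\ell(X)$ and $n-\ell(X)$ stochastically dominate $\mathrm{Bin}(n,\eta)$. Hoeffding's inequality $\mathbb P(\mathrm{Bin}(n,\eta)\le\eta n-s)\le e^{-2s^2/n}$ then gives
\[
P(\ell(X)\notin S)\le2e^{-\eta^2n/2}.
\]

The law $\Is_G(\beta,h)$ is the tilt of $P$ by $e^{\beta g}$, where $g-\kappa$ is a function of $\ell$. On each sphere, $g-e_\ell$ is thus the variable $W$ of Lemma~\ref{lem:sphere}. For $\ell\in S$ that lemma applies with $\epsilon=\eta/2$. Part 1 gives $\sigma_\ell\le\frac32\sqrt{nd}$, and part 2 shows that $\sigma_\ell>0$.

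Take $t=\min\{L/\sqrt{nd},\,1/(4d)\}$, so that $t\le\beta$ and $T=\eta^2t\sqrt{nd}/360$. Jensen's inequality and part 2 of the lemma give
\[
\psi_\ell(\beta)\ge\frac\beta t\,\psi_\ell(t)\ge\frac{\eta^2\beta t\,nd}{120}=3T\beta\sqrt{nd}.
\]
Hence $\beta T\sigma_\ell-\psi_\ell(\beta)\le-\frac32T\beta\sqrt{nd}\le-TL$. Both claims now follow from Lemma~\ref{lem:errors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Under any law in $H_0$, the conditional mean of a spin given the others has absolute value at most $\tanh(\bmax+\hmax)=1-2\eta$. So these laws are $\eta$-balanced. Apply Proposition~\ref{prop:detect} with $L=L_n$. Its value of $T$ tends to infinity because $L_n\to\infty$ and $d=o(n)$. This proves part 1.

For part 2, let $\beta'=\beta d/(n-1)$ and $P=\Is_{K_n}(\beta',h)=\CW(n\beta',h)$. Since $n\beta'\le2\beta d\le2/L_n$, we have $P\in H_0$ for large $n$. The degree of $K_n$ is $n-1$ and $\beta'(n-1)=\beta d$, so $P$ and $Q$ have the same equation \eqref{eq:mf}. Let $u$ solve it. Since $d\le n-1$,
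\[
\beta'\sqrt{n(n-1)}\le\beta\sqrt{nd}\le1/L_n.
\]
Once $L_n\ge2$, Lemma~\ref{lem:product} places both $P^{\otimes k}$ and $Q^{\otimes k}$ within $\sqrt k/L_n$ of $\pi_u^{\otimes k}$. The triangle inequality and \eqref{eq:risk} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:ergm}}\label{app:ergm}

\begin{proof}
Let $G$ be the line graph of $K_n$. It has $N=\binom n2$ vertices and degree $d=2(n-2)$, so $d=o(N)$. Encode a graph by putting $x_e=1$ if the edge $e$ is present and $x_e=-1$ otherwise. Then
\[
E=\ell(x)=\frac N2+\frac12\sum_ex_e,\qquad V=\frac{\kappa(x)}4+\frac d4\sum_ex_e+\frac{Nd}8.
\]
Consequently $\mathcal T(T,V)=\mathcal T(T,\kappa)$ and $G(n,p)=\pi_{2p-1}$. Moreover,
\[
\ERGM(\beta_1,\beta_2)=\Is_G(\beta,h)\qquad\text{with}\qquad\beta=\frac{\beta_2}{2n},\quad h=\beta_1+\beta d.
\]
Since $Nd=n(n-1)(n-2)$, for $n\ge4$ we have
\[
\tfrac14\beta_2\sqrt n\le\beta\sqrt{Nd}\le\tfrac12\beta_2\sqrt n.
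\]

Every law in $H_0$ is $\delta$-balanced. Part 1 is therefore Proposition~\ref{prop:detect} on $N$ spins, with $\eta=\delta$ and $L=L_n/4$.

For part 2, put $u=2p-1$. The stated value of $\beta_1$ gives
\[
h+\beta du=\beta_1+2p\beta d=\frac12\log\frac p{1-p},
\]
so $u$ solves \eqref{eq:mf}. For large $n$, Lemma~\ref{lem:product} bounds the total variation distance by $\beta\sqrt{kNd}\le\sqrt k/L_n$. Taking $p=\frac12$ in this bound and using \eqref{eq:risk} gives the claim about the risk.
\end{proof}

\end{document}
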